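\documentclass[a4paper,11pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\de}{\mathrm{d}}
\newcommand{\br}{\bar\rho}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}[definition]{Assumption}
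\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The optimal scaling in the central limit theorem\\ for nonlinear conservative SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove central limit theorems for SPDEs of Dean--Kawasaki type with noise intensity $\eps$, ultraviolet cut-off $M$ and non-constant initial data. For the Dean--Kawasaki equation and a class of nonlinear diffusions, the fluctuations about the mean converge in mean square whenever $\eps M^d\to0$. For the Dean--Kawasaki equation this condition is also necessary. For general coefficients, convergence in probability holds under the same condition up to a squared logarithm. One may center at the zero noise limit if $\eps M^{2d}\to0$, and we compute the drift that appears at this second threshold. The previous result for nonlinear diffusions required constant data and $\eps M^{2d+4}\to0$.
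\end{abstract}

\section{Introduction}

We consider the nonnegative solutions of
\begin{equation}\label{spde}
\partial_t\rho^\eps=\Delta\phi(\rho^\eps)-\nabla\cdot\nu(\rho^\eps)-\sqrt\eps\,\nabla\cdot\big(\sigma(\rho^\eps)\circ\dot\xi^\eps\big)\ \text{ in }\T^d\times(0,T),\qquad\rho^\eps(\cdot,0)=\rho_0,
\end{equation}
where $\xi^\eps=\sum_kf_k^\eps B^k$ approximates a cylindrical noise $\xi$, typically space-time white noise. The zero noise limit solves
\begin{equation}\label{pde}
\partial_t\br=\Delta\phi(\br)-\nabla\cdot\nu(\br),\qquad\br(\cdot,0)=\rho_0,
\end{equation}
and linearization predicts fluctuations of size $\sqrt\eps$ described by
\begin{equation}\label{ou}
\partial_tv=\Delta\big(\dot\phi(\br)v\big)-\nabla\cdot\big(\dot\nu(\br)v+\sigma(\br)\dot\xi\big),\qquad v(\cdot,0)=0.
\end{equation}
Whether this prediction is correct depends on how fast the noise becomes singular. Set
\[
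F_1^\eps=\sum_k(f_k^\eps)^2,\qquad F_3^\eps=\sum_k|\nabla f_k^\eps|^2,\qquad\lambda=\eps F_1^\eps.
\]
For white noise cut off at frequency $M$ we have $F_1^\eps\asymp M^d$ and $F_3^\eps\asymp M^{d+2}$. Clini and Fehrman \cite{CF} proved that $\eps^{-1/2}(\rho^\eps-\br)\to v$ when $\rho_0$ is a positive constant and $\sqrt\eps(F_1^\eps+\|F_3^\eps\|_\infty)\to0$, that is, when $\eps M^{2d+4}\to0$. We remove the restriction to constant data and identify the relevant thresholds.

\begin{theorem*}[Theorems \ref{thm:prob}, \ref{thm:ms}, \ref{thm:center} and \ref{thm:sharp} below]
Let the noise and the coefficients satisfy Assumptions \ref{ass:N} and \ref{ass:C}, and let $\rho_0$ be deterministic, bounded, and bounded away from zero.
\begin{enumerate}
\item[i)] If $\lambda\log^2(2+\eps\|F_3^\eps\|_\infty)\to0$, there are deterministic functions $\mathfrak m^\eps$ such that
\[
\eps^{-1/2}(\rho^\eps-\mathfrak m^\eps)\to v\quad\text{in }L^\tau([0,T];H^{-\beta}(\T^d))\text{ in probability},
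\]
for $\tau=2$ and $\beta>\frac d2$, and for $\tau=\infty$ and $\beta>\frac d2+1$.
\item[ii)] Let Assumption \ref{ass:P} hold as well. It covers $\phi(z)=z^m$, $\sigma(z)=z^{(m\vee1)/2}$ for every $m\in(0,\infty)$. Then the single condition $\lambda\to0$ implies
\[
\eps^{-1/2}(\rho^\eps-\E\rho^\eps)\to v\quad\text{in }L^2(\Omega\times[0,T];H^{-\beta}(\T^d)),
\]
for $\beta>\frac d2$ if $m\le1$ and $\beta>\frac{d+1}2$ if $m>1$. When $m=1$, the data may vanish on a set of positive measure.
\item[iii)] In the setting of i), let $\rho_0$ be H\"older continuous and let $\sqrt\eps F_1^\eps\to\kappa\in[0,\infty]$. If $\kappa<\infty$, then $\eps^{-1/2}(\rho^\eps-\br)\to v+\kappa w$, where $w$ solves the deterministic equation \eqref{corrector}. If $\kappa=\infty$ and $w\ne0$, these fluctuations diverge.
\item[iv)] For $\phi(z)=z$, $\nu=0$, $\sigma(z)=\sqrt z$, $\rho_0=1$ and cut-off white noise, $\eps^{-1/2}(\rho^\eps-1)\to v$ in mean square if and only if $\eps M^d\to0$.
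\end{enumerate}
If $\rho_0$ is constant and the noise is spatially homogeneous, then $\mathfrak m^\eps=\E\rho^\eps=\br$.
\end{theorem*}

Parts i) and iii) contain the convergence statement of \cite[Theorem 3.10]{CF}, since random constant data are handled by conditioning. They do not need the additional growth conditions imposed there. Part ii) places no restriction on $F_3^\eps$, and it gives mean square convergence for the square root, which the mean square theorem of \cite{CF} excludes. For the model coefficients, $w\neq0$ whenever $\rho_0$ is not constant (Example \ref{ex:w}). Centering at $\br$ is then correct, within the regime of i), exactly when $\eps M^{2d}\to0$.

One would like $\lambda\to0$ to suffice for all admissible coefficients, and we do not prove this. The main case left out of ii) is $\phi(z)=z^m$ with $m>1$ and $\sigma(z)=\sqrt z$. There we only have i), which requires $\eps M^d\log^2M\to0$. We also do not know whether the loss of half a derivative in ii) for $m>1$ is needed.

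\subsection{Structure of the paper}

Section \ref{sec:prelim} contains the hypotheses and the solution theory, including a martingale representation of the fluctuations. In Section \ref{sec:clt} we derive a priori estimates, prove the central limit theorem for noise coefficients with compact support in $(0,\infty)$, and then remove this restriction. The last two subsections treat the centering and the necessity of the scaling.

\subsection{Applications to particle systems, methods and relevant literature}

\noindent\emph{\textbf{Applications to particle systems.}}
With $\sigma=\phi^{1/2}$ and $\eps=1/n$, equation \eqref{spde} is the fluctuating hydrodynamics model of a zero range process with $n$ particles; see \cite{KL,FG23}. The number $n/M^d\asymp\lambda^{-1}$ counts the particles in one correlation cell of the noise. Thus ii) says that the model has the predicted Gaussian fluctuations as soon as this number diverges, however slowly. Part iii) says that, away from equilibrium, the mean of the model is displaced on the scale of the fluctuations unless each cell holds many more than $\sqrt n$ particles.

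\medskip
\noindent\emph{\textbf{Overview of the methods.}}
The nonlinear remainder in the equation for the fluctuations has size $\sqrt\eps F_1^\eps$, which may diverge, so we do not estimate it. Instead we write $(\rho^\eps_t-\E\rho^\eps_t,\psi)$ as a stochastic integral. Its integrand is built from $\sigma(\rho^\eps)\nabla U$, where $U$ solves the backward adjoint of the linearized equation. In the $H^{-1}$ energy of the linearized equation the It\^o correction cancels the quadratic variation. This gives bounds on $U$ that involve neither $F_3^\eps$ nor $\dot\sigma$.

Two further arguments are needed, because we have no pointwise control of $\rho^\eps$ when $\lambda\to0$ slowly. Large values are handled by the $H^{-1}$ distance from $\rho^\eps$ to the set of functions below a barrier. This is an obstacle problem, and it yields a good-lambda inequality (Lemma \ref{lem:obstacle}). Small values, where the It\^o correction is singular, are handled by pairing $\rho^\eps-\br$ with nonnegative solutions of the linearized equation (Lemma \ref{lem:positive}).

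\medskip
\noindent\emph{\textbf{Overview of the literature.}}
The well-posedness of \eqref{spde} is due to Fehrman and Gess \cite{FG24}, who studied its large deviations in \cite{FG23}. The closest result to ours is \cite{CF}, which Popat \cite{Pop} carried over to bounded domains. For linear diffusion, Dirr, Fehrman and Gess \cite{DFG} allow non-constant data, through an $L^\infty$ estimate that requires $\eps M^{d+2}\to0$. We borrow from \cite{DFG,CF} the idea of passing from truncated to rough coefficients by local uniqueness.

Gess, Wu and Zhang \cite{GWZ} obtain expansions of all orders for linear diffusion with It\^o noise. At first order they assume $\eps M^{2d}\to0$, and also $\eps M^{d+2}\to0$ for irregular coefficients. Weak error estimates for regularized or discretized It\^o equations with linear diffusion are proved in \cite{CoF,DKP}. In these works the drift is linear, so the remainder above is absent.

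Several of our tools come from other contexts. The Clark--Ocone formula was used for Gaussian fluctuations of stochastic heat equations in \cite{GRZ,GL}. The $H^{-1}$ method is classical for porous media equations \cite{BDR}, and was used with linear Stratonovich gradient noise in \cite{Tur}. The projection in Lemma \ref{lem:obstacle} is the partial balayage of \cite{GS}. Lemma \ref{lem:dg} is a stochastic De Giorgi iteration in the spirit of \cite{HWW}.

\section{Preliminaries and solution theory}\label{sec:prelim}

\subsection{Hypotheses and notations}

The torus has unit volume, and $(\F_t)$ is the augmented filtration of independent $\R^d$-valued Brownian motions $(B^k)$. We write $\E_s=\E[\,\cdot\mid\F_s]$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\T^d)$. For a random field on a time interval $J$, the symbol $\iint$ is the integral over $J\times\T^d$ and $\tn{\cdot}_p$ is the norm of $L^p(\Omega\times J\times\T^d)$. Convergence in measure refers to this product space.

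We denote by $(e_n)_{n\in\Z^d}$ the real trigonometric basis and by $\Pi_N$ the projection on $|n|\le N$. We set
\[
Gu=(-\Delta)^{-1}\big(u-{\textstyle\int}u\big),\qquad(u,u')_{-1}=(u,Gu'),\qquad\|u\|_{-1}=\|\nabla Gu\|.
\]
The letter $\mathcal M$ stands for a martingale. Constants $C$ do not depend on $\eps$.

\begin{assumption}[The noise]\label{ass:N}
For $\eps\in(0,1)$ the $f_k^\eps$ are real $C^1$ functions, $F_1^\eps$ is a positive constant and $F_3^\eps$ is continuous. There are $f_k^0\in L^2(\T^d)$ such that the operators $\K^\eps u=((f_k^\eps,u))_k$ are bounded from $L^2(\T^d)$ to $\ell^2$ uniformly in $\eps\in[0,1)$, and $\K^\eps u\to\K^0u$ for every $u$. We set $\xi=\sum_kf_k^0B^k$.
\end{assumption}

These are the hypotheses of \cite{CF}. The noise is \emph{homogeneous} if $\sum_kf^\eps_k(x)f^\eps_k(y)$ depends only on $x-y$. \emph{Cut-off white noise} is the choice $f_n^\eps=e_n\one_{|n|\le M}$, with $M=M_\eps\to\infty$. We let $\K^\eps$ act componentwise on vector fields. Since $\sum_i(\partial_ig,\partial_ig')_{-1}=(g,g')-\int g\int g'$, we have
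\begin{equation}\label{trace}
\eps\sum_{k,i}\big(\partial_i(gf_k^\eps),\partial_i(g'f_k^\eps)\big)_{-1}=\lambda(g,g')-\eps(\K^\eps g,\K^\eps g')_{\ell^2}\qquad\text{for }g,g'\in L^2(\T^d).
\end{equation}

\begin{assumption}[The coefficients]\label{ass:C}
The functions $\phi,\nu,\sigma$ are continuous on $[0,\infty)$, with $\phi,\nu\in C^2((0,\infty))$ and $\sigma\in C^{1,1}_{\rm loc}((0,\infty))$. They satisfy the following well-posedness conditions of \cite{FG24}, as listed in \cite[Assumption 2.6]{CF}, for some $p\ge2$ and with $\Theta_q(z)=\int_0^zy^{(q-2)/2}\dot\phi(y)^{1/2}\de y$.
\begin{itemize}
\item[(i)] $\phi(0)=0$, $\dot\phi>0$, $\phi$ grows polynomially, and $\sigma^2(z)\le Cz$ near zero.
\item[(ii)] $\sup_{[0,z]}|g|^2\le C(1+z+|g(z)|^2)$ for $g=\sigma$ and $g=\nu$.
\item[(iii)] Either $1/\dot\Theta_p(z)\le Cz^\gamma$ for some $\gamma\in[0,\frac12]$, or $|z-z'|^q\le C|\Theta_p(z)-\Theta_p(z')|^2$ for some $q\ge1$.
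\item[(iv)] $z^{q-2}\sigma^2\le C(1+z+\Theta_q^2)$ for $q\in\{2,p\}$.
\item[(v)] $\dot\sigma^4/\dot\phi+(\sigma\dot\sigma)^2+|\nu|+\dot\phi\le C_\delta(1+z+\Theta_p^2)$ on $(\delta,\infty)$, for every $\delta>0$.
\end{itemize}
\end{assumption}

Assumptions \ref{ass:N} and \ref{ass:C} are in force throughout. The next one is needed only for part ii) of the main theorem.

\begin{assumption}[Coefficients of order $m$]\label{ass:P}
There are $m>0$ and $\Lambda\ge1$ such that, for all $z>0$,
\begin{equation}\label{order}
\Lambda^{-1}z^{m-1}\le\dot\phi(z)\le\Lambda z^{m-1},\qquad|\dot\nu(z)|^2\le\Lambda\dot\phi(z),\qquad|\dot\sigma(z)|\le\Lambda z^{\frac{m\vee1}2-1}.
\end{equation}
\end{assumption}

\begin{example}
Let $\nu=0$ and $\phi(z)=z^m$. Assumptions \ref{ass:C} and \ref{ass:P} both hold for $\sigma(z)=\sqrt z$ if $m\le1$, and for $\sigma(z)=z^{m/2}$ if $m\ge1$. They also hold with $m=1$ when $\phi\in C^2$, $\phi(0)=0$, $\dot\phi\asymp1$ and $\sigma=\phi^{1/2}$. Assumption \ref{ass:C} alone holds for $\phi(z)=z^m$, $\sigma(z)=\sqrt z$ and every $m>0$; see \cite{CF}.
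\end{example}

Unless stated otherwise, $\rho_0$ is deterministic and measurable, with $0<\ell\le\rho_0\le L<\infty$.

\subsection{The zero noise limit and the generalized Ornstein--Uhlenbeck process}

Equation \eqref{pde} has a unique weak solution with values in $[\ell,L]$, and $\br\in L^2([0,T];H^1)$. Put $\bar a=\dot\phi(\br)$, $\bar b=\dot\nu(\br)$ and $\bar\sigma=\sigma(\br)$. For $t\le T$ and smooth $\psi$, let $\bar U\in L^2([0,t];H^2)\cap H^1([0,t];L^2)$ solve
\[
\partial_s\bar U+\bar a\Delta\bar U+\bar b\cdot\nabla\bar U=0,\qquad\bar U_t=\psi.
\]
Existence and uniqueness are the case $\eps=0$ of Lemma \ref{lem:linear} below. That lemma and the inequality $\|\nabla u\|_{L^4}^2\le C\|u\|_\infty\|\Delta u\|$ give
\begin{equation}\label{Ubar}
\|\bar U\|_\infty\le\|\psi\|_\infty,\qquad\tn{\nabla\bar U}_2+\tn{\Delta\bar U}_2\le C\|\nabla\psi\|,\qquad\tn{\nabla\bar U}_4^2\le C\|\psi\|_\infty\|\nabla\psi\|.
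\end{equation}

\begin{definition}
The solution of \eqref{ou} is the Gaussian process defined by
\begin{equation}\label{vdef}
(v_t,\psi)=\int_0^t\K^0\big(\bar\sigma_s\nabla\bar U_s\big)\cdot\de B_s.
\end{equation}
\end{definition}

This is the mild formulation, so for constant $\rho_0$ it agrees with the solution in \cite{CF}. The proof of Theorem \ref{thm:conf} shows that $v$ belongs to the spaces in which we claim convergence.

\subsection{The generalized Dean--Kawasaki equation}

Solutions of \eqref{spde} are the stochastic kinetic solutions of \cite{FG24}. We use the following facts.

\begin{proposition}[Theorems 4.7 and 5.29 in \cite{FG24}; Proposition 2.23 and Lemma 3.6 in \cite{CF}]\label{prop:known}
Fix $\eps$ and bounded nonnegative initial data.
\begin{itemize}
\item[(i)] There is a unique solution. It is continuous in $L^1(\T^d)$ and conserves mass, and two solutions satisfy $\|\rho_t-\rho_t'\|_{L^1}\le\|\rho_0-\rho_0'\|_{L^1}$ almost surely.
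\item[(ii)] If $(\phi,\nu,\sigma_j)$ satisfy Assumption \ref{ass:C} uniformly and $\sigma_j\to\sigma$ in $C_{\rm loc}([0,\infty))\cap C^1_{\rm loc}((0,\infty))$, then the solutions converge in $L^1([0,T]\times\T^d)$ in probability.
\item[(iii)] If two noise coefficients agree near a compact interval, then the two solutions agree almost surely on the event that the first takes its values in this interval.
\end{itemize}
\end{proposition}

We say that the equation is \emph{confined} to a compact interval $I\subset(0,\infty)$ if $I$ contains the support of $\sigma$ and the range of $\rho_0$. We then put
\[
\Sigma(z)=\int_L^z\dot\sigma(y)^2\,\de y,\qquad\Phi=\phi+\frac\lambda2\Sigma.
\]

\begin{lemma}
The solution of a confined equation takes values in $I$, belongs to $L^2(\Omega\times[0,T];H^1)$, and is a weak solution of
\begin{equation}\label{ito}
\de\rho=\big(\Delta\Phi(\rho)-\nabla\cdot\nu(\rho)\big)\de t-\sqrt\eps\,\nabla\cdot\big(\sigma(\rho)\,\de\xi^\eps\big).
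\end{equation}
\end{lemma}

\begin{proof}
The endpoints of $I$ are stationary solutions, and contraction in $L^1$ together with conservation of mass implies comparison. So $\rho\in I$, and the $H^1$ bound is then part of the definition of a kinetic solution \cite[Definition 2.19]{CF}. Outside $I$ the kinetic equation reduces to $\partial_zq=0$, where $q$ is the kinetic measure. Hence $q=0$ above $I$, because $q$ vanishes at infinity, and $q=0$ below $I$, by conservation of mass. Testing with $\psi(x)\chi(z)$, where $\chi=1$ near $I$, gives \eqref{ito}.
\end{proof}

A \emph{cut-off} is a function $\chi\in C_c^\infty((0,\infty);[0,1])$ with $\chi=1$ on $[\ell/4,4L]$ and $|z\dot\chi(z)|\le10$. Replacing $\sigma$ by $\chi\sigma$ gives a confined equation. We do this in two settings.
\begin{itemize}
\item[(F)] The cut-off is fixed, and only Assumption \ref{ass:C} is imposed on the coefficients.
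\item[(P)] The cut-off depends on $\eps$ in an arbitrary way, and Assumption \ref{ass:P} holds.
\end{itemize}
In both settings \eqref{order} holds on $I$, with $\chi\sigma$ in place of $\sigma$ and with $\Lambda$ independent of $\eps$. In setting (F) we take $m=1$. When working with a confined equation we write $\sigma$ for $\chi\sigma$, $f_k$ for $f_k^\eps$ and $\K$ for $\K^\eps$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{mono}
\Lambda^{-1}|\nu(z)-\nu(z')|^2\le(z-z')(\phi(z)-\phi(z'))\le(z-z')(\Phi(z)-\Phi(z'))\qquad\text{for }z,z'\in I.
\end{equation}

\subsection{The linearized equation and its adjoint}

For a confined equation set $a=\dot\phi(\rho)$, $b=\dot\nu(\rho)$, $c=\dot\sigma(\rho)$ and $A=a+\frac\lambda2c^2$. The linearized equation with forcing $g$ is
\begin{equation}\label{forward}
\de\eta=\big(\Delta(A\eta)-\nabla\cdot(b\eta)+g\big)\de t-\sqrt\eps\,\nabla\cdot(c\eta\,\de\xi^\eps).
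\end{equation}
For $g=0$, It\^o's formula and \eqref{trace} give
\begin{equation}\label{fenergy}
\de\|\eta\|_{-1}^2=\Big(-2\int a\eta^2+2\int\eta\int A\eta+2(b\eta,\nabla G\eta)-\eps|\K(c\eta)|^2\Big)\de t+\de\mathcal M.
\end{equation}
The adjoint equation on $[0,t]$, with source $S$ and unknowns $U$ and $Z=(Z_k)$, is
\begin{equation}\label{backward}
-\de U=\Big(A\Delta U+b\cdot\nabla U+\sqrt\eps\,c\sum_kf_k\nabla\cdot Z_k+S\Big)\de s-\sum_kZ_k\cdot\de B^k.
\end{equation}
We write $Y_k=\nabla\cdot Z_k+\sqrt\eps\,cf_k\Delta U$.

\begin{lemma}\label{lem:linear}
In settings (F) and (P), for any value of $\lambda$, the following hold.
\begin{itemize}
\item[(i)] For $\F_s$-measurable $\eta_s\in L^2(\Omega;H^{-1})$ and predictable $g\in L^2(\Omega\times[s,T];H^{-2})$, equation \eqref{forward} has a unique solution in $L^2(\Omega;C([s,T];H^{-1})\cap L^2([s,T];L^2))$. If $g=0$, it preserves mass and nonnegativity.
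\item[(ii)] For $\F_t$-measurable $U_t\in L^2(\Omega;H^1)$ and predictable $S$ with $\tn S_2<\infty$, equation \eqref{backward} has a unique adapted solution with $U\in L^2(\Omega;C([0,t];H^1)\cap L^2([0,t];H^2))$ and $Z\in L^2(\Omega\times[0,t];\ell^2(H^1))$. Almost surely,
\begin{equation}\label{benergy}
\|\nabla U_s\|^2+\E_s\int_s^t\!\!\int\big(a|\Delta U|^2+|Y|^2\big)\le C\,\E_s\Big[\|\nabla U_t\|^2+\int_s^t\!\!\int\frac{S^2}a\Big].
\end{equation}
Here $C=C(\Lambda,T)$, and $C=1$ if $b=0$ and $S=0$.
\item[(iii)] If $S=0$ and $U_t=\psi$ is smooth and deterministic, then $|U|\le\|\psi\|_\infty$ and
\begin{equation}\label{duality}
\E_s(\eta_t,\psi)=(\eta_s,U_s)+\E_s\int_s^t(g,U).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The coefficients are bounded and $\inf a>0$. By \eqref{fenergy}, equation \eqref{forward} is coercive in the triple $L^2\subset H^{-1}\subset H^{-2}$, so the variational theory \cite[Chapter 4]{LR} applies. It applies equally to any bounded predictable coefficients with $\inf a>0$ and $A\ge a+\frac\lambda2c^2$. Within this class, the energy estimate for a difference and dominated convergence show that solutions are stable under bounded convergence in measure of the coefficients, with $\inf a$ bounded below.

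It therefore suffices to prove nonnegativity after mollifying $a,b,c$ and the data in space, keeping $A=a+\frac\lambda2c^2$. The equation is then coercive in $H^1\subset L^2\subset H^{-1}$, and It\^o's formula \cite{Kry} gives $\de\|\eta_-\|^2\le C'\|\eta_-\|^2\de t+\de\mathcal M$ for a finite $C'$. This proves (i).

Equation \eqref{backward} is the adjoint of a coercive variational equation, posed in $H^2\subset H^1\subset L^2$. It is well posed by the Galerkin argument of \cite[Section 3]{DM}, which does not depend on the number of Brownian motions. The drift of $\|\nabla U\|^2$ is
\[
2\int\Delta U\Big(A\Delta U+b\cdot\nabla U+\sqrt\eps\,c\sum_kf_k\nabla\cdot Z_k+S\Big)+\sum_k\|\nabla Z_k\|^2.
\]
On the torus $\|\nabla Z_k\|\ge\|\nabla\cdot Z_k\|$. Completing the square, the drift is at least
\[
\int\big(2a|\Delta U|^2+|Y|^2+2\Delta U(b\cdot\nabla U+S)\big).
\]
Since $|b|^2\le\Lambda a$, the inequalities of Young and Gronwall give \eqref{benergy}. Formula \eqref{duality} is It\^o's formula for $(\eta,U)$. Applying it to nonnegative $\eta$ with $g=0$ gives $|U|\le\|\psi\|_\infty$.
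\end{proof}

From now on $U$ denotes the solution in (iii), and $v^\eps=\eps^{-1/2}(\rho-\E\rho)$ for a confined equation.

\begin{lemma}[Martingale representation]\label{lem:co}
For every $t\le T$ and smooth $\psi$,
\begin{equation}\label{co}
(v_t^\eps,\psi)=\int_0^t\K\big(\sigma(\rho_s)\nabla U_s\big)\cdot\de B_s.
\end{equation}
\end{lemma}

\begin{proof}
Let $h=(h_k)$ be bounded and predictable, with finitely many nonzero components. Let $\rho^\theta$ be the solution driven by $B+\theta\int h$, and let $\mathcal E_\theta$ be the stochastic exponential of $-\theta\int h\cdot\de B$ at time $t$. By Girsanov's theorem, $\E[(\rho_t^\theta,\psi)\mathcal E_\theta]=\E(\rho_t,\psi)$.

The quotient $\eta^\theta=(\rho^\theta-\rho)/\theta$ solves \eqref{forward} with zero data and with forcing $g^\theta=-\sqrt\eps\,\nabla\cdot(\sigma(\rho^\theta)\sum_kf_kh_k)$. Its coefficients are the difference quotients of $\phi,\Phi,\nu,\sigma$ between $\rho$ and $\rho^\theta$. They satisfy $A\ge a+\frac\lambda2c^2$ by the Cauchy--Schwarz inequality. Hence $\eta^\theta$ is bounded in $L^2$, so $\rho^\theta\to\rho$ in measure as $\theta\to0$. By stability, $\eta^\theta$ converges to the solution $\eta$ of \eqref{forward} with forcing $g^0$. Differentiating at $\theta=0$ and using \eqref{duality},
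\[
\E\Big[(\rho_t,\psi)\int_0^th\cdot\de B\Big]=\E(\eta_t,\psi)=\sqrt\eps\,\E\int_0^t\K\big(\sigma(\rho)\nabla U\big)\cdot h\,\de s.
\]
Such integrals of $h$ are dense among centered square integrable $\F_t$-measurable variables, and \eqref{co} follows.
\end{proof}

\section{The central limit theorem for fluctuations}\label{sec:clt}

\subsection{A priori estimates}

In this subsection and the next, $\rho$ solves a confined equation in setting (F) or (P). The first lemma is a Calder\'on--Zygmund decomposition adapted to the dynamics.

\begin{lemma}[Barrier estimate]\label{lem:obstacle}
Let $u$ be a solution of the equation in \eqref{pde} with values in $I$, with $u_0\ge\rho_0$ and $u_0\ne\rho_0$. There are random sets $D_t\supset\{\rho_t>u_t\}$ such that $\int_{D_t}(\rho_t-u_t)=0$ and, for any value of $\lambda$,
\begin{equation}\label{obstacle}
\E\iint_D(\rho-u)(\Phi(\rho)-\Phi(u))\le C\lambda\,\E\int_0^T\Big(\int_{D_t}\sigma(\rho)^2+\Big|\int_{D_t}(\rho-u)\Sigma(u)\Big|\Big)\de t,
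\end{equation}
with $C=C(d,\Lambda,T)$. If instead $u_0\le\rho_0$, the same holds with $D_t\supset\{\rho_t<u_t\}$.
\end{lemma}

\begin{proof}
\emph{The obstacle problem.} For bounded $r$ with $\int r<0$ define
\[
\mathcal J(r)=\max_{0\le y\in H^1}\Big\{(r,y)-\tfrac12\|\nabla y\|^2\Big\}.
\]
The maximizer $y$ is unique and belongs to $H^2$, and $\mathsf p=-r-\Delta y$ satisfies $\mathsf p\ge0$ and $\mathsf py=0$ \cite[Chapter IV]{KS}. In particular $\mathcal J(r)=\frac12\|\nabla y\|^2$ and $\|\nabla y\|\le\|r\|_{-1}$. Let $D=\{\mathsf p=0\}$. Outside $D$ we have $y=0$, so $\nabla y=0$ and $\Delta y=0$ almost everywhere there. It follows that
\[
-\Delta y=r\one_D,\qquad\int_Dr=0,\qquad D\supset\{r>0\}.
\]

Let $g$ have mean zero, and write competitors for $\mathcal J(r+g)$ as $y+\zeta$. Where $\mathsf p>0$ we have $\zeta\ge0$, so
\begin{equation}\label{expansion}
0\le\mathcal J(r+g)-\mathcal J(r)-(g,y)\le Q(g):=\sup_{\zeta\in H^1}\Big\{(g,\zeta)-\tfrac12\|\nabla\zeta\|^2-\int\mathsf p|\zeta|\Big\}.
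\end{equation}
The supremum may be restricted to $\|\nabla\zeta\|\le2\|g\|_{-1}$. Hence
\begin{equation}\label{Qlip}
Q(g)\le\tfrac12\|g\|_{-1}^2,\qquad|Q(g)-Q(g')|\le2(\|g\|_{-1}+\|g'\|_{-1})\|g-g'\|_{-1}.
\end{equation}
We claim that every $V\in L^2(\T^d;\R^d)$ satisfies
\begin{equation}\label{hessian}
\limsup_{\delta\downarrow0}\delta^{-2}Q(\delta\nabla\cdot V)\le\frac12\int_D|V|^2.
\end{equation}
Indeed, $\delta^{-2}Q(\delta\nabla\cdot V)$ is the supremum of $-(V,\nabla\zeta)-\frac12\|\nabla\zeta\|^2-\delta^{-1}\int\mathsf p|\zeta|$. Almost maximizers have bounded gradients and $\int\mathsf p|\zeta|=O(\delta)$. Since $\int\mathsf p>0$, they are bounded in $H^1$. A weak limit vanishes outside $D$, and so does its gradient. This gives \eqref{hessian}.

\emph{The evolution.} Take $r_t=\rho_t-u_t$, whose mean is a negative constant, and let $j(t)=\E\mathcal J(r_t)$. The drift of $r$ lies in $L^2(\Omega\times[0,T];H^{-1})$. So $j$ is absolutely continuous by \eqref{expansion} and \eqref{Qlip}. Moreover, as $h\downarrow0$,
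\[
h^{-1/2}\Big(r_{t+h}-r_t+\sqrt\eps\,\nabla\cdot\big(\sigma(\rho_t)(\xi^\eps_{t+h}-\xi^\eps_t)\big)\Big)\to0\quad\text{in }L^2(\Omega;H^{-1}).
\]
The field $h^{-1/2}(\xi^\eps_{t+h}-\xi^\eps_t)$ is independent of $\F_t$. Its law does not depend on $h$, and its pointwise second moment is $dF_1^\eps$. By \eqref{expansion}--\eqref{hessian} and Fatou's lemma, for almost every $t$,
\[
j'(t)\le\E\Big[\big(\Delta y,\Phi(\rho)-\phi(u)\big)+\big(\nabla y,\nu(\rho)-\nu(u)\big)+\frac{d\lambda}2\int_D\sigma(\rho)^2\Big].
\]
The first term in the bracket equals $-\int_Dr(\Phi(\rho)-\Phi(u))-\frac\lambda2\int_Dr\Sigma(u)$. By \eqref{mono}, the second is at most $\frac12\int_Dr(\Phi(\rho)-\Phi(u))+\Lambda\mathcal J(r)$. Since $j(0)=0$, Gronwall's inequality gives \eqref{obstacle}. For the reversed order use $r=u-\rho$.
\end{proof}

Note that the last term in \eqref{obstacle} vanishes when $u$ is constant.

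\begin{proposition}[Moments]\label{prop:moments}
For every $p<\infty$ there are $\lambda_p>0$ and $C_p$, independent of $\ell$ in setting (P), such that $\tn\rho_p\le C_p$ whenever $\lambda\le\lambda_p$.
\end{proposition}

\begin{proof}
Let $V(k)=\E\iint\rho^{m+1}\one_{\rho>k}$, which is finite. Apply Lemma \ref{lem:obstacle} with a constant $u=k\ge2L$ in $I$. By \eqref{order}, the left side of \eqref{obstacle} is at least $C^{-1}V(2k)$, and $\sigma(\rho)^2\le C(k^{m+1}+\rho^{m+1}\one_{\rho>2k})$. Also
\[
k|D_t|=\int_{D_t}\rho\le\frac k2|D_t|+\int\rho\one_{\rho>k/2},\qquad\text{so}\qquad k^{m+1}\E\int_0^T|D_t|\le CV(k/2).
\]
Therefore $V(2k)\le C\lambda V(k/2)$, which is trivial if $k\notin I$. For small $\lambda$, the bound $V(L)\le C+V(4L)$ now gives $V(L)\le C$. Iterating, $V(4^jL)\le C(C\lambda)^j$, and the claim follows.
\end{proof}

Below we set
\[
r=\rho-\br,\qquad P=\Phi(\rho)-\phi(\br),\qquad N=\nu(\rho)-\nu(\br).
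\]

\begin{proposition}[Law of large numbers]\label{prop:lln}
For small $\lambda$,
\begin{equation}\label{lln}
\sup_{t\le T}\E\|r_t\|_{-1}^2+\E\iint r\big(\Phi(\rho)-\Phi(\br)\big)\le C\lambda.
\end{equation}
In particular, if $\lambda\to0$, then $\rho\to\br$ in measure and $\tn P_1+\tn N_2\to0$.
\end{proposition}

\begin{proof}
By \eqref{trace},
\begin{equation}\label{renergy}
\de\|r\|_{-1}^2=\Big(-2(r,P)+2(\nabla Gr,N)+\lambda\|\sigma(\rho)\|^2-\eps|\K\sigma(\rho)|^2\Big)\de t+\de\mathcal M.
\end{equation}
Here $P=\Phi(\rho)-\Phi(\br)+\frac\lambda2\Sigma(\br)$ and $|(r,\Sigma(\br))|\le C$. Now \eqref{mono}, Proposition \ref{prop:moments} and Gronwall's inequality give \eqref{lln}. For the bound on $P$, note that $\Phi$ is uniformly Lipschitz on $[\ell/2,2L]$, and that $|r|\ge\ell/2$ when $\rho$ lies outside this interval.
\end{proof}

\begin{proposition}[Tails]\label{prop:tails}
In setting (F), for $\lambda\le1$,
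\begin{equation}\label{tail}
\E\iint\one_{\rho\notin[\ell/2,2L]}\le Ce^{-1/(C\sqrt\lambda)}.
\end{equation}
If $\rho_0$ is H\"older continuous, then also $\tn r_p\le C_p\sqrt\lambda$ for every $p<\infty$.
\end{proposition}

\begin{proof}
Let $(u^\delta)_{0\le\delta\le\ell/2}$ be solutions of the equation in \eqref{pde} with values in $I$, such that $u_0^0\ge\rho_0$ and $u^{\delta+h}-u^\delta\ge h/C$. Put $V(\delta)=\E\iint(\rho-u^\delta)_+^2$, and let $D^\delta$ be the sets of Lemma \ref{lem:obstacle} for $u^\delta$, $\delta>0$. Since $I$ is fixed, \eqref{obstacle} gives $V(\delta)\le C\lambda\,\E\int_0^T|D_t^\delta|\le C\lambda$. Moreover
\[
\int_{D_t^{\delta+h}}(\rho-u^\delta)=\int_{D_t^{\delta+h}}(u^{\delta+h}-u^\delta)\ge\frac hC|D_t^{\delta+h}|,\qquad\text{so}\qquad|D_t^{\delta+h}|\le\frac C{h^2}\int(\rho-u^\delta)_+^2.
\]
Hence $V(\delta+h)\le C\lambda h^{-2}V(\delta)$. Taking for $h$ a large multiple of $\sqrt\lambda$ and iterating,
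\begin{equation}\label{ladder}
V(\delta)\le C\lambda e^{-\delta/(C\sqrt\lambda)}.
\end{equation}
The same argument applies to lower barriers. The constant barriers $L+\delta$ and $\ell-\delta$ give \eqref{tail}.

Now let $\rho_0$ be H\"older continuous, and let $u^\delta$ start from $\rho_0+\delta$, for $|\delta|\le\ell/2$. These solutions are uniformly H\"older continuous on $[0,T]\times\T^d$ \cite[Chapter III, Theorem 10.1]{LSU}. The quotient $\eta=(u^{\delta+h}-u^\delta)/h$ solves $\partial_t\eta=\Delta(\hat a\eta)-\nabla\cdot(\hat b\eta)$ with $\eta_0=1$, where $\hat a\asymp1$ and $\hat b$ are uniformly H\"older continuous. So $\eta_t(y)=\int p(0,x;t,y)\,\de x$, where $p$ is the transition density of $\hat a\Delta+\hat b\cdot\nabla$. This density has two-sided Gaussian bounds \cite[Theorem 1.2]{MPZ}, whence $C^{-1}\le\eta\le C$. Thus \eqref{ladder} applies on both sides of $u^0=\br$, and
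\[
\E\iint(|r|-C\delta)_+^2\le C\lambda e^{-\delta/(C\sqrt\lambda)}\qquad\text{for }0<\delta\le\ell/2.
\]
Since $r$ is bounded, integrating against $\delta^{p-3}\de\delta$ gives the claim for $p>2$, and hence for all $p$.
\end{proof}

The next lemma is the only estimate in which $F_3^\eps$ appears.

\begin{lemma}[De Giorgi iteration]\label{lem:dg}
Let $k\ge L$, $h\in(0,1]$ and $\Gamma\ge1$, and suppose $1/\dot\phi\le\Gamma$ and $|\sigma|\le\Gamma$ on $I\cap[k,\infty)$. With $\mathcal N=\Gamma^3h^{-2}(1+\eps\|F_3^\eps\|_\infty)$ and $C=C(d,T)$,
\[
\P\Big(\esssup_{[0,T]\times\T^d}\rho>k+h\Big)\le C\Big(\mathcal N^{d+2}\,\E\iint\one_{\rho>k}\Big)^{\frac1{d+3}}.
\]
The symmetric bound holds for the essential infimum and levels $k\le\ell$.
\end{lemma}

\begin{proof}
Let $k_j=k+h(1-2^{-j})$ and $q_j=(\rho-k_j)_+$. Set
\[
\mu_j(t)=\int_0^t|\{\rho_s>k_j\}|\,\de s,\qquad H_j(t)=\sup_{s\le t}\|q_j(s)\|^2+\int_0^t\|\nabla q_j\|^2\de s.
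\]
As $F_1^\eps$ is constant, It\^o's formula \cite{Kry} gives
\[
\de\|q_j\|^2+2\int a|\nabla q_j|^2\de t=\eps\int F_3^\eps\sigma(\rho)^2\one_{\rho>k_j}\de t-2\sqrt\eps\sum_i\Big(\int_{k_j}^{\rho\vee k_j}\sigma(z)\,\de z,\nabla f_i\Big)\cdot\de B^i.
\]
The bracket of the martingale is bounded by $4\eps\|F_3^\eps\|_\infty\Gamma^2\|q_j\|^2\de\mu_j$. By the Burkholder--Davis--Gundy inequality, $\E H_j(\tau)\le Ch^2\mathcal N\,\E\mu_j(\tau)$ for every stopping time $\tau\le T$. Stopping when $\mu_j$ exceeds a level $y_j$, we get
\[
\P\Big(H_j(T)>h^2\mathcal Ny_j^{\frac{d+1}{d+2}},\ \mu_j(T)\le y_j\Big)\le Cy_j^{\frac1{d+2}}.
\]
The parabolic Sobolev inequality gives $\mu_{j+1}(T)\le C(4^jh^{-2}H_j(T))^{1+2/d}$. Choose $y_j=4^{-(d+2)j}y$. Outside the event above, $\mu_j(T)\le y_j$ implies
\[
\mu_{j+1}(T)\le C\mathcal N^{1+2/d}y^{1/d}y_j\le y_{j+1},\qquad\text{provided }y\le y_*:=C^{-1}\mathcal N^{-(d+2)}.
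\]
The probability in the statement is therefore at most $y^{-1}\E\mu_0(T)+Cy^{1/(d+2)}$. We may assume $x:=\E\mu_0(T)/y_*\le1$, and we take $y=y_*x^{(d+2)/(d+3)}$.
\end{proof}

\subsection{The central limit theorem for confined equations}

Throughout this subsection $\lambda\to0$. Fix $t\le T$ and a smooth $\psi$, and let $W=U-\bar U$. By \eqref{vdef} and \eqref{co}, the main task is to show that $\sigma(\rho)\nabla W\to0$. The difficulty is that in setting (P) we have no $L^2$ bound on $A$ near the vacuum, nor a lower bound on $a$.

\begin{lemma}\label{lem:positive}
For every $s\in[0,t]$ we have $\E\|W_s\|_{L^1}\to0$. Consequently $\tn W_p\to0$ for every $p<\infty$.
\end{lemma}

\begin{proof}
Let $\eta$ solve \eqref{forward} on $[s,t]$ with $g=0$ and with $\F_s$-measurable data $0\le\eta_s\le1$. Then $\eta\ge0$, and its mass $\mu$ lies in $[0,1]$. All estimates below are uniform in $\eta_s$. Let $\V=\{\rho<\ell/2\}$ and
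\[
X=\E\iint\one_\V(1+A)\eta,\qquad\Y^2=\sup_{[s,t]}\E\|\eta\|_{-1}^2+\E\int_s^t\Big(\int a\eta^2+\eps|\K(c\eta)|^2\Big).
\]
Both quantities are finite. Put $\Xi=-P-rA$. Outside $\V$, the functions $A$, $1/a$, $|b|$ and $|\Xi|$ are bounded by $C(1+\rho)^C$. Propositions \ref{prop:moments} and \ref{prop:lln} therefore give
\begin{equation}\label{offV}
\tn{\one_{\V^c}A/\sqrt a}_2\le C,\qquad\tn{\one_{\V^c}\big(|\Xi|+|A-\bar a|+|b-\bar b|\big)/\sqrt a}_2\to0.
\end{equation}

\emph{Step 1: the vacuum is negligible for $\eta$.} By \eqref{offV}, $\E\iint A\eta\le X+C\Y$. So \eqref{fenergy} and Gronwall's inequality give
\begin{equation}\label{YX}
\Y^2\le C(1+X).
\end{equation}
Since $\int r=0$, formula \eqref{trace} shows that the drift of $(r,\eta)_{-1}$ is
\[
(\Xi,\eta)+\mu\int P+(N,\nabla G\eta)+(\nabla Gr,b\eta)+\lambda(\sigma(\rho)c,\eta)-\eps\big(\K\sigma(\rho),\K(c\eta)\big)_{\ell^2}.
\]
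Integrate over $[s,t]$ and take expectations. By Proposition \ref{prop:lln} and $|b|^2\le\Lambda a$, the boundary terms and the second, third and fourth terms are $o(1)(1+\Y)$. The fifth is $O(\lambda\Y)$, because $|\sigma(\rho)c|\le C\sqrt a\,\rho^{|m-1|/2}$. The sixth is $O(\sqrt\eps\,\Y)$. By \eqref{offV}, the contribution of $\V^c$ to the first term is $o(1)\Y$.

On $\V$ we have $\Sigma(\rho)\le0$, so that
\[
\Xi\ge\phi(\ell)-\phi(\ell/2)+\tfrac\ell2A\ge C^{-1}(1+A).
\]
As $\eta\ge0$, we conclude that $X\le o(1)(1+\Y)$. Together with \eqref{YX}, this gives $X\to0$ and $\Y\le C$.

\emph{Step 2: identification of the limit.} Let $\tilde U$ be smooth and within distance $\delta$ of $\bar U$ in the space $L^2([s,t];H^2)\cap H^1([s,t];L^2)$, which embeds in $C([s,t];H^1)$. The residual $e=\partial_s\tilde U+\bar a\Delta\tilde U+\bar b\cdot\nabla\tilde U$ is bounded, and $\tn e_2\le C\delta$. Testing \eqref{forward} with $\tilde U$,
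\[
\E(\eta_t,\tilde U_t)-\E(\eta_s,\tilde U_s)=\E\iint\eta\big(e+(A-\bar a)\Delta\tilde U+(b-\bar b)\cdot\nabla\tilde U\big).
\]
The contribution of $\V$ to the right side is at most $C_\delta X\to0$. By \eqref{offV}, the contribution of $\V^c$ is at most $(\tn{e/\sqrt{\bar a}}_2+o(1))\Y$. Replacing $\tilde U$ by $\bar U$ on the left costs $C\delta$. Since $\E(\eta_t,\psi)=\E(\eta_s,U_s)$ and $\delta$ is arbitrary, $\E(\eta_s,W_s)\to0$ uniformly in $\eta_s$.

Choosing $\eta_s=\one_{\pm W_s>0}$ proves the first claim. The second follows because $|W|\le2\|\psi\|_\infty$.
\end{proof}

\begin{lemma}\label{lem:weighted}
For small $\lambda$,
\begin{equation}\label{weighted}
\tn{\sigma(\rho)\nabla W}_2^2\le C\|\nabla\psi\|\,\tn W_6.
\end{equation}
If $m\le1$, then also $\tn{\nabla U}_{12/5}^2\le C\|\nabla\psi\|\|\psi\|_\infty$.
\end{lemma}

\begin{proof}
Let first $m\le1$. Then $1/a\le C(1+\rho)$. By \eqref{benergy} and Proposition \ref{prop:moments},
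\[
\tn{\Delta U}_{3/2}\le\tn{a^{-1/2}}_6\tn{\sqrt a\,\Delta U}_2\le C\|\nabla\psi\|.
\]
Integration by parts, H\"older's inequality and the Calder\'on--Zygmund inequality give $\tn{\nabla u}_{12/5}^2\le C\tn u_6\tn{\Delta u}_{3/2}$. Apply this to $u=U$ and $u=W$, and use \eqref{Ubar} and $\tn{\sigma(\rho)^2}_6\le C$.

Now let $m>1$. In this proof only, normalize $\Sigma(0)=0$, which leaves \eqref{ito} unchanged. By \eqref{order} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Sigma}
\Sigma(z)+z\dot\sigma(z)^2+|\sigma\dot\sigma|(z)\le Cz^{m-1},\qquad\sigma(z)^2\le z\Sigma(z),\qquad\sigma(z)^2\le C\phi(z).
\end{equation}
We apply It\^o's formula to $\int\rho W^2$. This is justified by mollification in space, since $\rho$ and $W$ are bounded, $\rho$ and $Z$ are square integrable in $H^1$, and $W$ is square integrable in $H^2$. The drift is
\[
\int\Big(2\Phi(\rho)|\nabla W|^2+\rho|Z|^2+2\sqrt\eps\,\sigma(\rho)\sum_kf_kZ_k\cdot\nabla W\Big)+2\int W\mathcal R,
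\]
where, after substituting $\nabla\cdot Z_k=Y_k-\sqrt\eps\,cf_k\Delta U$,
\begin{align*}
\mathcal R={}&\big(\Phi(\rho)-\rho A-\lambda c(\sigma(\rho)-\rho c)\big)\Delta U+\sqrt\eps\,(\sigma(\rho)-\rho c)\sum_kf_kY_k\\
&+(\rho\bar a-\Phi(\rho))\Delta\bar U+\nu(\rho)\cdot\nabla W-\rho b\cdot\nabla U+\rho\bar b\cdot\nabla\bar U.
\end{align*}
By Young's inequality and \eqref{Sigma}, the first integrand is at least
\[
\big(2\Phi(\rho)-\lambda\sigma(\rho)^2/\rho\big)|\nabla W|^2\ge2\phi(\rho)|\nabla W|^2.
\]
The coefficient of $\Delta U$ in $\mathcal R$ is $O(\rho^m+\rho^{m-1})$, so
\[
|\mathcal R|\le C(1+\rho)^C\big(\sqrt a|\Delta U|+|Y|+|\nabla U|+|\Delta\bar U|+|\nabla\bar U|\big).
\]
Hence $\tn{\mathcal R}_{6/5}\le C\|\nabla\psi\|$ by \eqref{Ubar}, \eqref{benergy} and Proposition \ref{prop:moments}. Since $W_t=0$, taking expectations gives $\E\iint\phi(\rho)|\nabla W|^2\le\tn W_6\tn{\mathcal R}_{6/5}$, and \eqref{weighted} follows.
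\end{proof}

Set $\beta_m=\frac d2$ if $m\le1$ and $\beta_m=\frac{d+1}2$ if $m>1$.

\begin{theorem}[Central limit theorem for confined equations]\label{thm:conf}
In setting (F) or (P), if $\lambda\to0$, then $v^\eps\to v$ in $L^2(\Omega\times[0,T];H^{-\beta})$ for every $\beta>\beta_m$. In setting (F), the convergence also holds in $L^2(\Omega;C([0,T];H^{-\beta}))$ for every $\beta>\frac d2+1$.
\end{theorem}

\begin{proof}
\emph{Step 1: convergence of each mode.} By \eqref{vdef}, \eqref{co} and Assumption \ref{ass:N},
\begin{equation}\label{mode}
\E(v_t^\eps-v_t,\psi)^2\le C\tn{\sigma(\rho)\nabla W}_2^2+C\tn{\sigma(\rho)-\bar\sigma}_4^2\tn{\nabla\bar U}_4^2+3\int_0^t\big|(\K^\eps-\K^0)(\bar\sigma\nabla\bar U)\big|^2\de s.
\end{equation}
The first term tends to zero by Lemmas \ref{lem:positive} and \ref{lem:weighted}. The second does by Propositions \ref{prop:moments} and \ref{prop:lln}, and the third by dominated convergence. The same bounds give $\E(v_t^\eps,e_n)^2+\E(v_t,e_n)^2\le C|n|$, uniformly in $t$. This proves the theorem for $m>1$.

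\emph{Step 2: the exponent $\frac d2$.} Let $m\le1$ and $\delta>0$. Write $U^{n,t}$ for the adjoint solution with terminal value $e_n$ at time $t$. We show that for small $\lambda$ and all $R\ge1$,
\begin{equation}\label{HS}
\sum_{|n|\le R}\int_0^T\tn{\sigma(\rho)\nabla U^{n,t}}_2^2\,\de t\le CR^{d+2\delta}.
\end{equation}
By \eqref{co} and Fatou's lemma, this bounds $v^\eps$ and $v$ in $L^2(\Omega\times[0,T];H^{-\beta'})$ for $\beta'>\frac d2+\delta$. Step 1 then gives convergence for every $\beta>\beta'$.

Let $E=\{\rho>R^\delta\}$. Outside $E$ we have $\sigma(\rho)^2+1/a\le CR^\delta$. By Proposition \ref{prop:moments}, for small $\lambda$,
\[
\tn{\one_E\sigma(\rho)^2}_6+\tn{\one_Ea^{-1/2}}_2\le CR^{-d-1}.
\]
By Lemma \ref{lem:weighted}, the set $E$ contributes at most $C$ to \eqref{HS}. It remains to prove that $\sum_{|n|\le R}\int_0^T\tn{\nabla U^{n,t}}_2^2\de t\le CR^{d+\delta}$.

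For the high frequencies, let $U'=(1-\Pi_R)U^{n,t}$. Then $\|U'\|\le R^{-1}\|\nabla U'\|$ and $\|U'\|_\infty\le CR^{d/2}$. Splitting $\|\nabla U'\|^2=-(U',\Delta U^{n,t})$ according to $E$ and using \eqref{benergy},
\[
\tn{\nabla U'}_2^2\le R^{-2}\tn{\one_{E^c}\Delta U^{n,t}}_2^2+CR^{d/2}\tn{\one_E\Delta U^{n,t}}_1\le CR^\delta.
\]

For the low frequencies, let $\eta^{k,s}$ solve \eqref{forward} with $g=0$, starting from $2\pi|k|e_k$ at time $s$. By \eqref{duality} and Jensen's inequality,
\[
\sum_{|n|\le R}\E\|\nabla\Pi_RU_s^{n,t}\|^2\le\sum_{0<|k|\le R}\E\|\Pi_R\eta_t^{k,s}\|^2.
\]
Each $\eta=\eta^{k,s}$ has mean zero and $\|\eta_s\|_{-1}=1$, so \eqref{fenergy} gives $\tn{\sqrt a\,\eta}_2\le C$. Lemma \ref{lem:linear}(i) gives $\|\eta_t\|_{L^1}\le CR$. Since $\|\Pi_Ru\|^2\le CR^d\|u\|_{L^1}^2$,
\[
\tn{\Pi_R\eta}_2^2\le2\tn{\one_{E^c}\eta}_2^2+CR^{d+1}\tn{\one_E\eta}_1\le CR^\delta.
\]
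Summing over $k$ and integrating in $s$ completes the proof of \eqref{HS}.

\emph{Step 3: uniformity in time in setting (F).} Let $t'<t$. On $[t',t]$, the difference $U^{n,t}-e_n$ solves \eqref{backward} with zero terminal value and source $A\Delta e_n+b\cdot\nabla e_n$. On $[0,t']$, the difference $U^{n,t}-U^{n,t'}$ solves \eqref{backward} with no source. Applying \eqref{benergy} twice, almost surely for $s\le t'$,
\[
\|\nabla(U_s^{n,t}-U_s^{n,t'})\|^2\le C|n|^2\min\{1,|n|^2(t-t')\}.
\]
Since $\sigma$ is bounded, \eqref{co} and the Burkholder--Davis--Gundy inequality give, for $\delta\in(0,\frac12)$ and $p<\infty$,
\[
\|(v_t^\eps-v_{t'}^\eps,e_n)\|_{L^p(\Omega)}\le C_p|n|^{1+2\delta}(t-t')^\delta.
\]
By Step 1 and Fatou's lemma the same holds for $v$. By Kolmogorov's criterion, $v^\eps-v$ is bounded in $L^2(\Omega;C^{\delta/2}([0,T];H^{-\beta}))$ for $\beta>\frac d2+1+2\delta$. Interpolating with Step 2 concludes the proof.
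\end{proof}

\begin{remark}[Rate of convergence]
In setting (F), $W$ solves \eqref{backward} with source $(A-\bar a)\Delta\bar U+(b-\bar b)\cdot\nabla\bar U$. Suppose $\nabla\bar U$ and $\Delta\bar U$ are bounded, as they are for constant $\rho_0$. Then \eqref{benergy} and \eqref{lln} give
\[
\E(v_t^\eps-v_t,\psi)^2\le C\lambda\big(\|\nabla\bar U\|_\infty^2+\|\Delta\bar U\|_\infty^2\big)+3\int_0^t\big|(\K^\eps-\K^0)(\bar\sigma\nabla\bar U)\big|^2\de s.
\]
\end{remark}

\subsection{The central limit theorem for rough coefficients}

We return to the solution $\rho^\eps$ of \eqref{spde}, and write $\tilde\rho$ for solutions of confined equations. Suppose that $\rho_0$ is constant and the noise is homogeneous. By uniqueness, the laws of $\rho^\eps$ and $\tilde\rho$ are then translation invariant, so conservation of mass gives $\E\rho^\eps=\E\tilde\rho=\rho_0$.

\begin{theorem}[Central limit theorem in probability]\label{thm:prob}
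Suppose that
\begin{equation}\label{logregime}
\lambda\log^2\big(2+\eps\|F_3^\eps\|_\infty\big)\to0.
\end{equation}
Fix a cut-off and let $\mathfrak m^\eps=\E\tilde\rho$. Then $\eps^{-1/2}(\rho^\eps-\mathfrak m^\eps)\to v$ in probability in $L^\tau([0,T];H^{-\beta})$, for $\tau=2$ and $\beta>\frac d2$, and for $\tau=\infty$ and $\beta>\frac d2+1$.
\end{theorem}

\begin{proof}
Condition \eqref{logregime} implies $\lambda\to0$ and $(1+\eps\|F_3^\eps\|_\infty)^{d+2}e^{-1/(C\sqrt\lambda)}\to0$. By \eqref{tail} and Lemma \ref{lem:dg}, the solution $\tilde\rho$ takes values in $[\ell/3,3L]$ with probability tending to one. On this event $\rho^\eps=\tilde\rho$, by Proposition \ref{prop:known}(iii). Now apply Theorem \ref{thm:conf} in setting (F).
\end{proof}

Without \eqref{logregime} we let the cut-off depend on $\eps$.

\begin{lemma}\label{lem:approx}
Let Assumption \ref{ass:P} hold. If $m>1$, let $\lambda$ be small. There is a cut-off $\chi^\eps$, equal to one on $[\eps,1/\eps]$, such that $\E\int_0^T\|\rho^\eps_t-\tilde\rho_t\|_{L^1}^2\de t\le\eps^2$.
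\end{lemma}

\begin{proof}
Fix $\eps$. By conservation of mass it suffices to approximate $\rho^\eps$ in $L^1([0,T]\times\T^d)$ in probability. Let $\chi_0$ be smooth and nondecreasing, with $\chi_0=0$ on $[0,1]$, $\chi_0=1$ on $[2,\infty)$ and $\dot\chi_0\le2$. Put $\sigma_n(z)=\chi_0(nz)\sigma(z)$ and $\sigma_{n,k}(z)=(1-\chi_0(z/k))\sigma_n(z)$.

If $m\le1$, then $\sigma_{n,n}^2\le Cz$ and $|\dot\sigma_{n,n}|\le Cz^{-1/2}$. So Assumption \ref{ass:C} holds uniformly for $\sigma_{n,n}$, and Proposition \ref{prop:known}(ii) applies.

If $m>1$, the same proposition applies to $\sigma_n$, and it remains to let $k\to\infty$ with $n$ fixed. Apply Lemma \ref{lem:dg} to the equation with coefficient $\sigma_{n,k}$, at level $k/2$, with $h=1$ and $\Gamma=Ck^{m/2}$. Use Proposition \ref{prop:moments} with $p>\frac32m(d+2)$. This shows that the solution stays below $k/2+1$ with probability tending to one. By Proposition \ref{prop:known}(iii), it then agrees with the solution for $\sigma_n$.
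\end{proof}

\begin{theorem}[Central limit theorem in $L^2(\Omega)$]\label{thm:ms}
Let Assumption \ref{ass:P} hold and let $\lambda\to0$. Then, for every $\beta>\beta_m$,
\[
\eps^{-1/2}(\rho^\eps-\E\rho^\eps)\to v\quad\text{in }L^2(\Omega\times[0,T];H^{-\beta}).
\]
If $m=1$, this holds for every bounded $\rho_0\ge0$ with positive mass.
\end{theorem}

\begin{proof}
Since $L^1\subset H^{-\beta}$, the first claim follows from Lemma \ref{lem:approx} and Theorem \ref{thm:conf} in setting (P).

Let $m=1$ and $0\le\rho_0\le L$. Equation \eqref{pde} is now uniformly parabolic, with bounded drift. By the parabolic Harnack inequality \cite{AS}, $\br\ge\ell(s)>0$ on $[s,T]$ for each $s>0$. In particular $\bar U$ and $v$ are defined as before. Set $\rho_0^\delta=(1-\delta)\rho_0+\delta\int\rho_0$, and let $\br^\delta$ be the solution of \eqref{pde} with these data. By contraction in $L^1$ and Lemma \ref{lem:approx}, we may replace $\rho^\eps$ by a confined solution $\tilde\rho$ that starts from $\rho_0^\eps$, at a cost $O(\eps)$.

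A lower bound on the data was used only in Proposition \ref{prop:lln} and Lemma \ref{lem:positive}. The computation \eqref{renergy}, with $\br^\delta$ in place of $\br$, gives
\[
\limsup_{\eps\to0}\Big(\sup_{t\le T}\E\|\tilde\rho_t-\br^\delta_t\|_{-1}^2+\tn{\tilde\rho-\br^\delta}_2^2\Big)\le C\delta^2.
\]
Letting $\delta\to0$, we find that $\sup_t\E\|\tilde\rho_t-\br_t\|_{-1}^2\to0$ and $\tilde\rho\to\br$ in measure. Hence also $(\chi^\eps\sigma)(\tilde\rho)\to\bar\sigma$ in measure.

Now restart \eqref{renergy} at a time $s>0$. This gives Proposition \ref{prop:lln} on $[s,T]$, with $o(1)$ in place of $C\lambda$. The proof of Lemma \ref{lem:positive} uses nothing more, so $\E\|W_s\|_{L^1}\to0$ for each $s>0$. The rest of the proof of Theorem \ref{thm:conf} is unchanged.
\end{proof}

\subsection{Centering at the zero noise limit}

Let $w$ be the solution, with $w_0=0$, of
\begin{equation}\label{corrector}
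\partial_tw=\Delta\Big(\bar aw+\frac{\ddot\phi\,\sigma^2}{4\dot\phi}(\br)+\frac12\Sigma(\br)\Big)-\nabla\cdot\Big(\bar bw+\frac{\ddot\nu\,\sigma^2}{4\dot\phi}(\br)\Big).
\end{equation}
It exists by Lemma \ref{lem:linear}(i) with $\eps=0$, and it does not depend on the cut-off.

\begin{proposition}\label{prop:bias}
In setting (F), let $\rho_0$ be H\"older continuous and let $\lambda\to0$. Then $w^\eps=\lambda^{-1}(\E\rho-\br)$ is bounded in $L^2([0,T];L^2)\cap C([0,T];H^{-1})$. If $F_1^\eps\to\infty$, then $w^\eps\to w$ in $L^2([0,T];H^{-\beta})$ for $\beta>0$, and in $C([0,T];H^{-\beta})$ for $\beta>1$.
\end{proposition}

\begin{proof}
Taking expectations in \eqref{ito},
\[
\partial_tw^\eps=\Delta\big(\bar aw^\eps+\lambda^{-1}\E[P-\bar ar]\big)-\nabla\cdot\big(\bar bw^\eps+\lambda^{-1}\E[N-\bar br]\big).
\]
By Proposition \ref{prop:tails}, $\tn r_8\le C\sqrt\lambda$. So $\mathsf q^\eps=\lambda^{-1}\E r^2$ is bounded in $L^2([0,T]\times\T^d)$. By Taylor's formula, in this space,
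\[
\lambda^{-1}\E[P-\bar ar]=\tfrac12\ddot\phi(\br)\mathsf q^\eps+\tfrac12\Sigma(\br)+o(1),\qquad\lambda^{-1}\E[N-\bar br]=\tfrac12\ddot\nu(\br)\mathsf q^\eps+o(1).
\]
The energy estimate gives the stated bounds, and the equation bounds $\partial_tw^\eps$ in $L^2([0,T];H^{-2})$. By the Aubin--Lions lemma, it remains to show that $\mathsf q^\eps\to\bar\sigma^2/(2\bar a)$ in distributions when $F_1^\eps\to\infty$.

In that case $\eps=o(\lambda)$. By Theorem \ref{thm:conf} and the bound on $w^\eps$, we have $\E\int_0^T\|r\|_{H^{-\beta}}^2\le C(\eps+\lambda^2)=o(\lambda)$ for $\beta>\frac d2$. Interpolating with $\tn r_2^2\le C\lambda$ gives $\E\int_0^T\|r\|_{-1}^2=o(\lambda)$.

Let $\omega\in C_c^\infty((0,T)\times\T^d)$ and $g_k=\sigma(\rho)f_k$. After integration by parts, the drift of $\int\omega rGr$ is
\[
-2\int\omega rP+\lambda\int\omega\sigma(\rho)^2+O\Big(\|r\|_{-1}\big(\|r\|+\|P\|+\|N\|\big)+\eps\sum_k\|g_k\|\|g_k\|_{H^{-1}}\Big).
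\]
The first error has mean time integral $o(\lambda)$. For the second, $\sum_k\|g_k\|^2\le CF_1^\eps$, and for every $R\ge1$,
\[
\sum_k\|g_k\|_{H^{-1}}^2\le\sum_{|n|\le R}|\K(\sigma(\rho)e_n)|^2+CR^{-2}F_1^\eps\le C(R^d+R^{-2}F_1^\eps).
\]
So the second error is $o(\lambda)$ as well. Finally $\tn{rP-\bar ar^2}_1\le C\lambda^{3/2}$. Integrating in time and dividing by $\lambda$, we obtain $2\iint\omega\bar a\mathsf q^\eps\to\iint\omega\bar\sigma^2$.
\end{proof}

\begin{theorem}[Fluctuations about the zero noise limit]\label{thm:center}
Let $\rho_0$ be H\"older continuous, let \eqref{logregime} hold, and let $\sqrt\eps F_1^\eps\to\kappa\in[0,\infty]$. If $\kappa<\infty$, then
\[
\eps^{-1/2}(\rho^\eps-\br)\to v+\kappa w
\]
in probability, in the spaces of Theorem \ref{thm:prob}. If $\kappa=\infty$ and $w\ne0$, then the norm of $\eps^{-1/2}(\rho^\eps-\br)$ in these spaces tends to infinity in probability.
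\end{theorem}

\begin{proof}
We have $\eps^{-1/2}(\rho^\eps-\br)=\eps^{-1/2}(\rho^\eps-\mathfrak m^\eps)+\sqrt\eps F_1^\eps w^\eps$. If $\kappa>0$, then $F_1^\eps\to\infty$. Apply Theorem \ref{thm:prob} and Proposition \ref{prop:bias}.
\end{proof}

\begin{example}\label{ex:w}
Let $\nu=0$ and $\phi(z)=z^m$. The forcing in \eqref{corrector} is $\frac18\Delta\log\br$ if $\sigma(z)=\sqrt z$. If $m>1$ and $\sigma(z)=z^{m/2}$, it is $\big(\frac{m-1}4+\frac{m^2}{8(m-1)}\big)\Delta\br^{\,m-1}$. In both cases $w=0$ if and only if $\rho_0$ is constant.
\end{example}

\subsection{Necessity of the scaling}

\begin{theorem}\label{thm:sharp}
Let $\phi(z)=z$, $\nu=0$, $\sigma(z)=\sqrt z$ and $\rho_0=1$. Let $\xi^\eps$ be cut-off white noise and let $\beta>\frac d2$. Then $\eps^{-1/2}(\rho^\eps-1)\to v$ in $L^2(\Omega\times[0,T];H^{-\beta})$ if and only if $\eps M_\eps^d\to0$.
\end{theorem}

\begin{proof}
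Sufficiency is Theorem \ref{thm:ms}. Conversely, assume the convergence. By Lemma \ref{lem:approx} we may replace $\rho^\eps$ by a confined solution $\rho$, for which $0\le\sigma(\rho)\le\sqrt\rho$. It suffices to show that every sequence $\eps\to0$ has a subsequence along which $\lambda\to0$. We choose the subsequence so that $v_t^\eps\to v_t$ in $L^2(\Omega;H^{-\beta})$ for almost every $t$.

\emph{Step 1: $\tn{\rho-1}_1\to0$.} Let $\psi_1=\frac1{2\pi}\cos(2\pi x_1)$ and $\psi_2=\frac1{2\pi}\sin(2\pi x_1)$, so that $\sum_j|\nabla\psi_j|^2=1$. Fix one of the times $t$ above and $\delta\in(0,t)$. Let $U^j$ be the adjoint solution with terminal value $\psi_j$ at time $t$. By \eqref{benergy},
\[
\sum_j\|\nabla U_s^j\|^2\le1,\qquad\sum_j\tn{\Delta U^j}_2^2\le1.
\]
Multiply \eqref{co} and \eqref{vdef} by $\int_{t-\delta}^t\K^0(\nabla\psi_j)\cdot\de B$ and take expectations. This gives
\[
\sum_j\E\int_{t-\delta}^t\big(\sigma(\rho)\nabla\psi_j,\nabla U^j\big)\de s\to\int_0^\delta e^{-4\pi^2s}\de s\ge\delta-2\pi^2\delta^2.
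\]
Expanding the square and using $\int\rho=1$,
\[
\limsup_{\eps\to0}\E\int_{t-\delta}^t\Big(\sum_j\|\sigma(\rho)\nabla\psi_j-\nabla U^j\|^2+\int\big(\rho-\sigma(\rho)^2\big)\Big)\de s\le4\pi^2\delta^2.
\]
Let $g=\sum_j\nabla\psi_j\cdot\nabla U^j$. Then $\|g\|\le1$ and $\tn{\nabla g}_2\le C$, and the last display gives
\[
\limsup_{\eps\to0}\E\int_{t-\delta}^t\|\sqrt\rho-g\|^2\de s\le8\pi^2\delta^2.
\]
For a mollifier $\theta_h$ at scale $h$,
\[
\|\rho-1\|_{L^1}\le2\|\rho-g^2\|_{L^1}+Ch\|\nabla g^2\|_{L^1}+\|\theta_h*(\rho-1)\|_{L^1}.
\]
The last term tends to zero in mean, by the assumed convergence. Letting $\eps\to0$ and then $h\to0$, we obtain $\limsup_{\eps\to0}\E\int_{t-\delta}^t\|\rho-1\|_{L^1}\le C\delta^{3/2}$. Up to a set of length $O(\delta)$, we can cover $[0,T]$ by $O(1/\delta)$ such intervals. Letting $\delta\to0$ proves the claim.

\emph{Step 2: $\lambda\to0$.} Apply Lemma \ref{lem:obstacle} with the constants $u=2$ and $u=\frac12$. In both cases
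\[
\int_{D_t}\sigma(\rho)^2\le u|D_t|,\qquad|u-1||D_t|=\Big|\int_{D_t}(\rho-1)\Big|\le\|\rho_t-1\|_{L^1}.
\]
By Step 1, the left side of \eqref{obstacle} is $o(\lambda)$. Since $\dot\Phi\le C(1+\lambda)$ on $[\frac14,4]$,
\begin{align*}
(z-1)(\Phi(z)-\Phi(1))\le{}&C(1+\lambda)|z-1|+2(z-2)\big(\Phi(z)-\Phi(2)\big)\one_{z>2}\\
&+4\big(z-\tfrac12\big)\big(\Phi(z)-\Phi(\tfrac12)\big)\one_{z<1/2}.
\end{align*}
Hence $\mathcal Q:=\E\iint r(\Phi(\rho)-\Phi(1))=o(1+\lambda)$. Also $\E\int_0^T\|r\|_{-1}^2\le\tn r_2^2\le\mathcal Q$.

Take expectations in \eqref{renergy}, integrate twice in time, and use $|\K\sigma(\rho)|\le1$. This gives
\[
\lambda\,\E\int_0^T(T-s)\|\sigma(\rho_s)\|^2\de s\le C(\mathcal Q+\eps).
\]
By Step 1 and Fatou's lemma, the left side is at least $\lambda(T^2/2-o(1))$. Thus $\lambda=o(1+\lambda)$, that is, $\lambda\to0$.
\end{proof}

\end{document}
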